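# Optimal controllers in Witsenhausen's counterexample are sloped staircases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has long suggested that the optimal controller in Witsenhausen's counterexample is a "slopey quantizer". We prove this for every global optimizer when the control weight $k$ is small and the initial variance is large, and we identify the step size and the slope. In Witsenhausen's original regime we determine the optimal cost up to $o(k^2)$. We also prove that every optimal controller has infinitely many jumps in an explicit parameter region, which contains the standard benchmark.

## 1. The problem and the results

Let $S\sim\mathcal N(0,\sigma^2)$ and $N\sim\mathcal N(0,1)$ be independent, and let $k>0$. Witsenhausen's problem [1] is to minimize
$$J(f,g)=k^2\,\mathbb E\big(f(S)-S\big)^2+\mathbb E\big(f(S)-g(f(S)+N)\big)^2$$
over Borel functions $f$ (the controller) and $g$ (the decoder). The minimum $J^*$ is attained [1]. Witsenhausen's own example has $\sigma=1/k$ and $k\to0$. The usual numerical benchmark is $(k,\sigma)=(0.2,5)$.

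### Previous results

**Shape.** Computations [3, 4] suggest that the optimal $f$ is a staircase with slightly sloped steps. Wu and Verdú [5] proved that it is strictly increasing with a real analytic left inverse. Ajorlou and Jadbabaie [7] constructed *local* minima of staircase form. They note that a proof of optimality for such strategies "has been elusive", and that it is unknown whether the optimal controller is continuous.

**Cost.** Mitter and Sahai [2] showed that quantizers can beat linear controllers by an unbounded factor. Grover, Park and Sahai [6] determined $J^*$ within a constant factor, numerically at most 8. The best local minima of [7] are proved to be asymptotically within a factor 27.8 of $J^*$.

**The linear region.** For $0<k<2$, define $t_k\in(0,1)$ and $\sigma_c(k)$ by
$$k=(2-t_k)\sqrt{1-t_k^2},\qquad \sigma_c(k)^{-2}=t_k(2-t_k)(1+t_k)^2 .$$
Lu and Li [8] recently proved that a linear controller is optimal exactly when $k\ge2$ or $\sigma\le\sigma_c(k)$. Otherwise, they show, $f(s)/s$ has no limit as $s\to\pm\infty$. That conclusion does not decide continuity or describe $f$ at typical states.

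### New results

For $k\le1$, let $\Delta>2$ be the solution of
$$\sqrt{\pi/2}\;\Delta\,e^{-\Delta^2/8}=\tfrac23k^2. \tag{1}$$
Thus $\Delta\sim4\sqrt{\ln(1/k)}$ as $k\to0$. Optimal pairs are normalized on null sets as in Section 2.

Given an optimal pair and $0<\delta<\frac12$, call an interval $(b,b')$ a **$\delta$-step** if:

1. $f$ jumps at $b$ and at $b'$, and both jump heights and the width $b'-b$ lie in $[(1-\delta)\Delta,(1+\delta)\Delta]$;
2. $f$ is real analytic on $(b,b')$, with $|f'-k^2|\le\delta k^2$;
3. $f$ has exactly one fixed point $\lambda$ in $(b,b')$, and it lies within $\delta\Delta$ of the midpoint;
4. $|g(y)-\lambda|\le\delta$ whenever $|y-\lambda|\le(\frac12-\delta)\Delta$.

**Theorem 1 (shape).** For each $\delta\in(0,\frac12)$ there is $\eta>0$ with the following property. If $k\le\eta$ and $\sigma\ge\Delta/\eta$, then for every optimal pair, every $s$ with $|s|\le\eta\sigma^2/\Delta$ lies in the closure of a $\delta$-step.

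This window extends over $\eta\sigma/\Delta$ standard deviations on each side. Its probability tends to 1 when $\sigma/\Delta\to\infty$, in particular when $\sigma=1/k$.

**Theorem 2 (cost).** As $k\to0$:

(a) uniformly in $\sigma>0$,
$$J^*=(1+o(1))\,k^2\,\mathbb E\operatorname{dist}(S,\Delta\mathbb Z)^2;$$

(b) uniformly in $\sigma\ge\Delta^4$, and in particular for $\sigma=1/k$,
$$J^*=\frac{k^2(\Delta^2+8)}{12}+o(k^2)=\frac{k^2}{3}\Big(4\ln\frac1k+\ln\ln\frac1k+2+\ln(18\pi)+o(1)\Big).$$

**Theorem 3 (discontinuity).** Let $0<k<2$ and $\sigma>\sqrt2\,\sigma_c(k)$. Every optimal controller has infinitely many jumps on each half-line. In fact,
$$\limsup_{s\to+\infty}\frac{f(s+)-f(s-)}{|s|}>0,$$
and the same holds as $s\to-\infty$.

For $k=0.2$, Theorem 3 covers all $\sigma\ge0.72$. By [8], the condition $k<2$ is necessary, and the threshold for $\sigma$ is within a factor $\sqrt2$ of the best possible.

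We do not decide continuity for $\sigma_c<\sigma\le\sqrt2\sigma_c$. Theorems 1 and 2 are asymptotic and make no claim at $k=0.2$.

### Method

Our method resembles an argument that Guerra and de Moura [9] use for reinsurance treaties. They displace the actions on a thin set of states and weigh the local gain against the effect on a quantity shared by all states, the premium. Convexity of the resulting pointwise cost then forces a single action at each state.

Here the shared quantity is the decoder. We use large displacements, in the manner of classical needle variations, and repair the decoder locally. The pointwise cost turns out to be convex inside narrow, well separated wells. This gives the smooth steps, and passage between wells gives the jumps. The variation in Section 6 is also related to the tail modification in [8]. All the variations are proved below.

## 2. Preliminaries

Write $\varphi$ for the standard normal density and $\rho$ for the density of $S$. Fix an optimal pair. Put $X=f(S)$ and $Y=X+N$, and let $p_Y$ be the density of $Y$. We may take
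$$g(y)=\mathbb E[X\mid Y=y]=y+(\ln p_Y)'(y).$$
This function is nondecreasing, since $g'(y)=\operatorname{Var}(X\mid Y=y)$. As in [10], Jensen's inequality gives
$$e^{(y-g(y))^2/2}\le\mathbb E[e^{N^2/2}\mid Y=y]=\frac1{\sqrt{2\pi}\,p_Y(y)}.$$
If $\mathbb P(|X|\le a)\ge\frac12$, then $p_Y(y)\ge\frac12\varphi(|y|+a)$. Hence
$$|g(y)-y|\le|y|+C, \tag{2}$$
with $C$ depending on the pair.

Define the estimation cost of an action $x$ and the best cost of a state $s$ by
$$K(x)=\int(x-g(y))^2\varphi(y-x)\,dy,\qquad c(s)=\min_x\{K(x)+k^2(x-s)^2\}.$$
By (2), $K$ is real analytic and $K(x)\le(|x|+C')^2$.

Adding the optimality inequalities for two states shows that every selection of minimizers is nondecreasing, hence Borel. So $J^*=\mathbb E\,c(S)$, and $f(s)$ is a minimizer for almost every $s$. We modify $f$ on a null set so that this holds for every $s$. Then
$$s=f(s)+\frac{K'(f(s))}{2k^2}. \tag{3}$$
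It follows that $f$ is strictly increasing and unbounded in both directions.

The function $r=\sqrt c/k$ is an infimum of 1-Lipschitz functions, so it is 1-Lipschitz. Also $|f(s)-s|\le r(s)$.

In Sections 3–5, $k$ is small and $o(1)$ refers to $k\to0$. We often use
$$e^{-\Delta^2/8}=k^{2+o(1)},\qquad e^{O(\Delta)}=k^{o(1)}.$$

## 3. The wells of $K$

Write $K=K^-+K^+$, splitting the integral into $y<x$ and $y>x$. For $\alpha,\beta>0$,
$$\min_v\{\alpha v^2+\beta(d-v)^2\}=\frac{d^2\alpha\beta}{\alpha+\beta}.$$
Applying this at each $y\in[x,x+d]$ gives the two-point bound
$$K^+(x)+K^-(x+d)\ge m(d):=d^2e^{-d^2/8}\int_{-d/2}^{d/2}\frac{\varphi(t)}{2\cosh(dt/2)}\,dt. \tag{4}$$

Call the pointwise minimizing decoder on $[x,x+d]$ the *two-point decoder*. It is the hyperbolic tangent decoder of [1]. It takes values in $[x,x+d]$. By symmetry, under this decoder the interval contributes $m(d)/2$ to the estimation cost of each endpoint.

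The function $m$ is positive and continuous on $(0,\infty)$, and $m(d)\sim\sqrt{\pi/2}\,d\,e^{-d^2/8}$ as $d\to\infty$. By (1), uniformly for $d\ge\Delta/2$,
$$m(d)=(1+o(1))\,\frac{2k^2}3\,\frac d\Delta\,e^{-(d^2-\Delta^2)/8}. \tag{5}$$

Put $\varepsilon=144k^2\Delta^2$. A *well* is a connected component of $\{K\le\varepsilon\}$.

**Lemma 4.** The following hold for small $k$, uniformly in $\sigma$ and in the optimal pair.

(i) Each well contains exactly one critical point $\lambda$ of $K$, called its centre. On the well, $K(x)\ge K(\lambda)+\frac12(x-\lambda)^2$. In particular, wells have diameter $o(1)$.

(ii) Distinct centres are at distance at least $\Delta-o(1)$.

(iii) Let $\Lambda$ be the set of centres and $c_\Lambda(s)=\inf_{\lambda\in\Lambda}\{K(\lambda)+k^2(s-\lambda)^2\}$. Then
$$\min\{\varepsilon,(1-2k^2)c_\Lambda\}\le c\le c_\Lambda .$$

*Proof.* Put $\xi=x-g(x+N)$. Differentiating under the integral gives
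$$K''(x)=2+4\,\mathbb E[N\xi]+\mathbb E[N^2\xi^2]-K(x),\qquad |\mathbb E[N\xi]|\le\sqrt{K(x)}. \tag{6}$$
Thus $K''\ge1$ wherever $K\le1/25$. Each component of $\{K<1/25\}$ is therefore a bounded interval with exactly one critical point, which is a minimum. This proves (i).

Let $\lambda<\lambda'$ be centres at distance $d$. By (4), $m(d)\le2\varepsilon$. So either $d=o(1)$, or $d$ is large and $d^2\ge\Delta^2-O(\ln\Delta)$. To exclude the first case, note that for $x\in[\lambda,\lambda']$,
$$\varphi(y-x)\le e^{d^2/8}\big(\varphi(y-\lambda)+\varphi(y-\lambda')\big).$$
If $d=o(1)$, this gives $K(x)\le e^{d^2/8}(4\varepsilon+4d^2)<1/25$. Two critical points would then lie in one component of $\{K<1/25\}$. This proves (ii).

The upper bound in (iii) is immediate. If $c(s)\le\varepsilon$, then $f(s)$ lies in a well. The lower bound follows from (i) and
$$\min_x\{\tfrac12(x-\lambda)^2+k^2(x-s)^2\}=\frac{k^2(s-\lambda)^2}{1+2k^2}.\qquad\square$$

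## 4. Proof of Theorem 2

Put $Q(D)=\mathbb E\operatorname{dist}(S,D\mathbb Z)^2$.

**Lemma 5.** If distinct points of $\Gamma\subset\mathbb R$ are at least $D$ apart, then
$$\mathbb E\min\{\operatorname{dist}(S,\Gamma)^2,D^2/4\}\ge Q(D).$$
Moreover, $Q(D)\le D^2/12$.

*Proof.* Fix $0<t<D/2$. The function $\psi(x)=\mathbb P(|S-x|\le t)$ is even and decreases with $|x|$.

Let $\theta=\min\{D,\inf(\Gamma\cap[0,\infty))\}$. The successive nonnegative points of $\Gamma$ are at least $\theta,\theta+D,\dots$. Its successive negative points are at most $\theta-D,\theta-2D,\dots$. Hence
$$\mathbb P(\operatorname{dist}(S,\Gamma)\le t)=\sum_{\gamma\in\Gamma}\psi(\gamma)\le\sum_{n\in\mathbb Z}\psi(\theta+nD)=\int_{\theta-t}^{\theta+t}\sum_n\rho(x+nD)\,dx.$$
By Jacobi's triple product, the last integrand is a positive multiple of
$$\prod_{j\ge1}\big(1+2q^{2j-1}\cos(2\pi x/D)+q^{4j-2}\big),\qquad q=e^{-2\pi^2\sigma^2/D^2}.$$
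It is even, $D$-periodic, and decreasing on $[0,D/2]$. So the integral is largest at $\theta=0$, where it equals $\mathbb P(\operatorname{dist}(S,D\mathbb Z)\le t)$.

Integrating against $2t\,dt$ proves the first claim. For the second, take $\Gamma=\theta+D\mathbb Z$ and average over $\theta\in[0,D]$. $\square$

**The upper bound.** For $D\ge\Delta$, send each state to the nearest point of $D\mathbb Z$, and use the two-point decoder on each gap. When $|N|>D$, the decoding error is at most $2|N|$. Therefore
$$J^*\le k^2Q(D)+m(D)+O(k^7). \tag{7}$$
Taking $D=\Delta$ and using Lemma 5 and (5) gives the upper bound in (b).

**Part (a).** We have $Q(D)=D^2\chi(\sigma/D)$, where $\chi(v)=\mathbb E\operatorname{dist}(vN,\mathbb Z)^2$. The function $\chi$ is positive and continuous, with $\chi(v)\sim v^2$ at $0$ and $\chi(v)\to1/12$ at infinity. Thus $Q(\Delta\pm1)\sim Q(\Delta)$ uniformly in $\sigma$.

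Lemmas 4 and 5 give $J^*\ge(1-2k^2)k^2Q(\Delta-1)$.

For $\sigma\ge1$, the matching upper bound is (7) with $D=\Delta+1$, because $m(\Delta+1)=o(k^2)$ and $Q(\Delta)$ is bounded away from zero. For $\sigma\le1$, the pair $f=g=0$ costs $k^2\sigma^2\sim k^2Q(\Delta)$.

**The lower bound in (b).** Subdivide every component of $\mathbb R\setminus\Lambda$ longer than $4\Delta$, including unbounded ones, into pieces with lengths in $[2\Delta,4\Delta]$. This gives a set $\Lambda'=\{\lambda_i\}_{i\in\mathbb Z}\supset\Lambda$ with gaps $d_i=\lambda_{i+1}-\lambda_i\in[\Delta-1,4\Delta]$.

Put $A_i^\pm=\min\{K^\pm(\lambda_i),k^2\Delta/2\}$ at points of $\Lambda$, and $A_i^\pm=0$ at added points. By (4), and since $m(d)=o(k^2)$ for $d\ge2\Delta$,
$$A_i^++A_{i+1}^-\ge\min\{m(d_i),k^2\Delta/2\}-o(k^2). \tag{8}$$
Define
$$c_*(s)=k^2\operatorname{dist}(s,\Lambda')^2+\sum_i(A_i^-+A_i^+)\,\mathbf 1\{|s-\lambda_i|\le(\Delta-3)/2\}.$$
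If $|s-\lambda_i|\le(\Delta-3)/2$ and $j\ne i$, then $(s-\lambda_j)^2\ge(s-\lambda_i)^2+\Delta$. Hence $c_*\le c_\Lambda$. Also $c_*\le\varepsilon$. Lemma 4 therefore gives $c\ge(1-2k^2)c_*$.

Assume $\sigma\ge\Delta^4$, and keep only the indices with $|\lambda_i|\le\sigma\sqrt\Delta$. On $[\lambda_i-\Delta,\lambda_i+5\Delta]$, the density $\rho$ varies by a factor $1+O(\Delta^{-5/2})$. The probabilities $P_i=\mathbb P(\lambda_i\le S<\lambda_{i+1})$ of the retained gaps sum to $1-o(\Delta^{-2})$. Consequently
$$J^*\ge(1-o(\Delta^{-2}))\sum_iP_i\Big[\frac{k^2d_i^2}{12}+\frac{\Delta-3}{d_i}(A_i^++A_{i+1}^-)\Big].$$
It remains to bound each bracket below by $k^2(\Delta^2+8)/12-o(k^2)$.

If $m(d_i)>k^2\Delta/2$, then $d_i\le\Delta$ by (5). By (8), the bracket is at least $k^2[(\Delta-1)^2/12+(\Delta-3)/2-o(1)]$, which suffices.

Otherwise put $\tau=(d_i^2-\Delta^2)/8$. By (5) and (8), the bracket is at least
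$$\frac{k^2\Delta^2}{12}+\frac{2k^2}3\big(\tau+(1-o(1))e^{-\tau}\big)-o(k^2).$$
Since $\min_\tau(\tau+ae^{-\tau})=1+\ln a$, this also suffices.

Finally, (1) gives $\Delta^2/8=2\ln\frac1k+\frac12\ln\ln\frac1k+\frac12\ln(18\pi)+o(1)$. This yields the second expression in (b). $\square$

## 5. Proof of Theorem 1

A cost estimate alone cannot exclude occasional irregular steps. We exclude them with two local variations.

### 5.1 Every state is near a well

**Lemma 6.** If $k$ is small and $\sigma\ge\Delta$, then $r(s)\le12\Delta$ for $|s|\le\sigma^2/4$. For these states, $f(s)$ lies in a well and $|f(s)-s|\le12\Delta$.

*Proof.* Let $B$ be the union of the components of $\{r>8\Delta\}$ that are longer than $8\Delta$. Outside $B$ we have $r\le12\Delta$. It suffices to show that $B$ misses $[-\sigma^2/4,\sigma^2/4]$. Assume $B\neq\emptyset$.

First, $s\notin B$ implies $f(s)\notin B$. Indeed, let $(\alpha,\beta)$ be a component with $\alpha$ finite. Then $c(f(\alpha))\le K(f(\alpha))\le c(\alpha)$, so $f(\alpha)\notin B$. Also $f(\alpha)\le\alpha+8\Delta<\beta$. Thus $f(s)\le f(\alpha)\le\alpha$ for $s\le\alpha$. The argument at $\beta$ is symmetric.

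Put $w(y)=\Delta+\operatorname{dist}(y,B)$ and define a new decoder as follows.

- If $\operatorname{dist}(y,B^c)\ge\Delta$, let $\tilde g(y)$ be a nearest point of $2\Delta\mathbb Z$ to $y$.
- Otherwise, let $\tilde g(y)$ be the point of $[y-w(y),y+w(y)]$ nearest to $g(y)$.

In both cases $|\tilde g(y)-y|\le w(y)$.

A state $s\notin B$ keeps its action $x=f(s)\notin B$. Let $y=x+N$. If $|N|<w(y)$, the second rule applies and the interval contains $x$, so the error does not increase. If $|N|\ge w(y)$, then the error is at most $2|N|$, and
$$|N|\ge\Delta,\qquad\operatorname{dist}(s,B)\le2|N|+12\Delta.$$
So the cost of $s$ increases by at most
$$4\,\mathbb E\big[N^2e^{2|N|+12\Delta};\,|N|\ge\Delta\big]\,e^{-\operatorname{dist}(s,B)}\le k^7e^{-\operatorname{dist}(s,B)}.$$

Send each state $s\in B$ to a point $x\in2\Delta\mathbb Z$ with $|x-s|\le4\Delta$ and $\operatorname{dist}(x,B^c)\ge2\Delta$. The error is zero if $|N|<\Delta$, and at most $3|N|$ otherwise. The new cost is at most $17k^2\Delta^2$, while the old cost exceeded $64k^2\Delta^2$. Optimality gives
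$$47k^2\Delta^2\,\mathbb P(S\in B)\le k^7\,\mathbb E\,e^{-\operatorname{dist}(S,B)}. \tag{9}$$

For $|t|\le\sigma^2/2$ we have $\rho(t+v)\le\rho(t)e^{|v|/2}$, and hence
$$\mathbb E\,e^{-|S-t|}\le4\rho(t). \tag{10}$$
For every $t$, we have $\mathbb E\,e^{-|S-t|}\le e^{\sigma^2/8-|t|/2}$. Since the components of $B$ are longer than 1, $e^{-\operatorname{dist}(s,B)}\le2\int_Be^{-|s-t|}dt$. Therefore
$$\mathbb E\,e^{-\operatorname{dist}(S,B)}\le8\,\mathbb P(S\in B)+8e^{-\sigma^2/8}.$$
With (9), this yields $\mathbb P(S\in B)\le e^{-\sigma^2/8}$. If $B$ met $[-\sigma^2/4,\sigma^2/4]$, its probability would be at least $\rho(\sigma^2/4+1)$. This exceeds $e^{-\sigma^2/8}$ for large $\sigma$, a contradiction. $\square$

### 5.2 A local limit

If Theorem 1 fails for some $\delta$, there is a sequence of optimal pairs and states $s_0$ with
$$k\to0,\qquad\sigma/\Delta\to\infty,\qquad s_0=o(\sigma^2/\Delta),$$
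such that $s_0$ is not in the closure of a $\delta$-step.

On every window $s=s_0+O(\Delta)$, Lemma 6 applies and $\rho(s)=(1+o(1))\rho(s_0)$. Number the centres in order, with $\lambda_0\le s_0<\lambda_1$. By Lemmas 4 and 6, each fixed gap $d_i=\lambda_{i+1}-\lambda_i$ is eventually defined and lies in $[\Delta-o(1),26\Delta]$.

Pass to a subsequence along which, for every $i\in\mathbb Z$,
$$\frac{\lambda_i-s_0}\Delta\to\gamma_i,\qquad\frac{K(\lambda_i)}{k^2\Delta^2}\to\kappa_i\in[0,144].$$
Put $\ell_i=\gamma_{i+1}-\gamma_i\ge1$. By Lemma 4(iii), locally uniformly in $t$,
$$\frac{c(s_0+\Delta t)}{k^2\Delta^2}\to\hat c(t)=\min_i\{\kappa_i+(t-\gamma_i)^2\}.$$

For $|t-\gamma_i|\le\frac14$ we have $\hat c(t)\ge(t-\gamma_i)^2+\min\{\kappa_i,\frac12\}$. Since $\min\{\kappa_i,\frac12\}\ge\kappa_i/288$, for $n\ge1$ we get
$$\int_{\gamma_{-n}}^{\gamma_n}\hat c\ \ge\ \frac1{12}\sum_{i=-n}^{n-1}\ell_i^3+\frac1{576}\sum_{|i|<n}\kappa_i. \tag{11}$$

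### 5.3 Comparison with equal spacing

Fix $n\ge1$. Put $a=\lambda_{-n}$, $b=\lambda_n$ and $L=\gamma_n-\gamma_{-n}\ge2n$. Fix an integer $q$ with $1\le q\le L$, and set
$$d=\frac{b-a}q,\qquad\mu=\limsup\frac{m(d)}{k^2\Delta^2}.$$
We claim that
$$\int_{\gamma_{-n}}^{\gamma_n}\hat c\ \le\ \frac{L^3}{12q^2}+(L+26)\mu+\Big(13+\frac Lq\Big)(\kappa_{-n}+\kappa_n). \tag{12}$$

On $[a,b]$, replace $g$ by the two-point decoders of the grid $a,a+d,\dots,b$. Leave $g$ unchanged elsewhere. Eventually $d\ge0.9\Delta$.

For a grid point $x$, observations in $[a,b]$ contribute at most $m(d)+o(k^2)$ to its estimation cost. Observations $y<a$ contribute at most $K(a)$ if $x=a$. If $x>a$, they contribute at most
$$e^{-(x-a)^2/2}\big(2K(a)+2(x-a)^2\big)=o(k^2),$$
because $\varphi(y-x)\le e^{-(x-a)^2/2}\varphi(y-a)$ for $y<a$. Observations $y>b$ are symmetric.

We now assign actions to states $s\le b$. States $s>b$ are treated in the same way as states $s<a$.

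*States in $[a,b]$* go to the nearest grid point. The Lebesgue integral of their new cost is at most
$$\frac{k^2qd^3}{12}+(b-a)\big(m(d)+o(k^2)\big)+\frac d2\big(K(a)+K(b)\big).$$

*States $s<a$ whose action lies in or to the right of the well of $a$* go to $a$. They lie within $13\Delta$ of $a$, since $f(a-13\Delta)\le a-\Delta$. Their old cost is at least $k^2(a-s)^2-o(k^2\Delta^2)$. So the cost of each increases by at most $K(a)+m(d)+o(k^2\Delta^2)$.

*All other states $s<a$* keep their action $x$. By Lemmas 4 and 6 and monotonicity, $x\le a-0.9\Delta$. The cost of each increases by at most
$$\mathbb E[(N+d)^2;\,N\ge a-x]\le k^6e^{-(a-x)}.$$
For $s\ge-\sigma^2/4$, this is at most $k^5e^{-|s-a|}$ by Lemma 6. For $s<-\sigma^2/4$, monotonicity gives $a-x\ge\sigma^2/5$. By (10), and since $\rho(s_0)=e^{-o(\sigma^2)}$, these states add only $O(k^5\rho(s_0))$ to $J$.

The total change in $J$ is nonnegative. Dividing it by $k^2\Delta^3\rho(s_0)$ and passing to the limit proves (12).

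### 5.4 The limit is a lattice

First take $q=\lceil L\rceil-1$. Then $1<L/q\le2$, so $\mu=0$ by (5). Also $L^3/q^2\le L+6$. By (11) and (12), the sums $\sum(\ell_i^3-\ell_i)$ and $\sum\kappa_i$ are bounded independently of $n$. Thus
$$\sum_{i\in\mathbb Z}(\ell_i-1)<\infty,\qquad\sum_{i\in\mathbb Z}\kappa_i<\infty,\qquad L=2n+O(1). \tag{13}$$

Next take $q=2n$, so that $d$ is the mean of $d_{-n},\dots,d_{n-1}$. Write $\mu_n$ for the corresponding $\mu$.

If $d\ge\Delta$, then $m(d)=O(k^2)$. If $d<\Delta$, then all these gaps equal $\Delta+o(1)$, since each is at least $\Delta-o(1)$. Their mean square is then $d^2+o(1)$. By (5), $m(d)$ is asymptotic to the geometric mean of the $m(d_i)$. In either case, (4) gives
$$\mu_n\le\prod_{i=-n}^{n-1}(\kappa_i+\kappa_{i+1})^{1/(2n)}.$$
The geometric mean of the numbers $|i|+1$, for $-n\le i<n$, is at least $n/e$. By the AM–GM inequality, (13), and dominated convergence,
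$$n\mu_n\le\frac e{2n}\sum_{i=-n}^{n-1}(|i|+1)(\kappa_i+\kappa_{i+1})\longrightarrow0\qquad(n\to\infty).$$
So the last two terms of (12) tend to zero as $n\to\infty$. Moreover,
$$\frac{L^3}{(2n)^2}=2n+3(L-2n)+O(1/n),$$
$$\sum_{i=-n}^{n-1}\ell_i^3\ge2n+3(L-2n)+3\sum_{i=-n}^{n-1}(\ell_i-1)^2.$$
Letting $n\to\infty$ in (11) and (12) gives $\frac14\sum(\ell_i-1)^2+\frac1{576}\sum\kappa_i\le0$. Hence
$$\ell_i=1\quad\text{and}\quad\kappa_i=0\qquad\text{for every }i.$$

### 5.5 Conclusion

Since $k^2(f(s)-s)^2\le c(s)\le c_\Lambda(s)$, we now have $|f(s)-s|\le\operatorname{dist}(s,\Lambda)+o(\Delta)$ for $s=s_0+O(\Delta)$. By monotonicity, the states that use the well of $\lambda_i$ form an interval. Its endpoints are therefore $\lambda_i\pm\Delta/2+o(\Delta)$. At each endpoint, $f$ jumps between adjacent wells, by $(1+o(1))\Delta$.

Next we show that $K''=2+o(1)$ on this well. Let $x$ be in the well and put $h=\lambda_{i+1}-x\sim\Delta$. For $v\ge2h$ we have $v^2\varphi(v)\le4h^2e^{-3h^2/2}\varphi(v-h)$. With $\xi$ as in (6), it follows that
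$$\mathbb E[N^2\xi^2;\,N\ge0]\le4h^2\varepsilon+4h^2e^{-3h^2/2}(2\varepsilon+2h^2)=o(1).$$
The part $N<0$ is handled with $\lambda_{i-1}$. So (6) gives $K''=2+o(1)$, uniformly on the well.

By (3), on the corresponding interval of states, $f$ is the inverse of the strictly increasing analytic map $x\mapsto x+K'(x)/(2k^2)$ on the well. Thus $f$ is analytic there, with
$$f'(s)=\frac{2k^2}{2k^2+K''(f(s))}=(1+o(1))k^2.$$
Its only fixed point there is $\lambda_i$.

Finally, put $u=(\frac12-\delta)\Delta$. Since $g$ is nondecreasing, for $|y-\lambda_i|\le u$ we have
$$(g(y)-\lambda_i)^2\le\frac{K(\lambda_i)}{\mathbb P(N>u)}\le k^{2-2(1-2\delta)^2+o(1)}\to0.$$

So for each fixed $i$, the interior of this interval is eventually a $\delta$-step. The closures of the intervals for $i=0,1$ cover $s_0$. This contradiction proves Theorem 1. $\square$

## 6. Proof of Theorem 3

In this section $k$ and $\sigma$ are fixed. Suppose that
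$$f(s+)-f(s-)=o(s)\qquad\text{as }s\to+\infty. \tag{14}$$
We will find $t\in(0,1)$ such that
$$k\ge(2-t)\sqrt{1-t^2},\qquad\sigma^2\le\frac2{t(2-t)(1+t)^2}. \tag{15}$$
Both right-hand sides decrease in $t$. So (15) gives $t\ge t_k$, and then $\sigma\le\sqrt2\,\sigma_c(k)$. This proves the theorem at $+\infty$. Reflecting the pair gives the statement at $-\infty$.

We use two standard facts [11, Lemma 4.1.23 and Theorem 4.3.1].

- An exponentially tight sequence of laws on $\mathbb R$, at speed $T^2$, has a subsequence satisfying a large deviation principle whose rate function $I$ has compact sublevel sets.
- If $V_T$ has these laws and $F$ is continuous and bounded above, then along that subsequence $T^{-2}\ln\mathbb E\,e^{T^2F(V_T)}\to\sup(F-I)$. This is Varadhan's lemma.

### Step 1. Rescaling at infinity

Let $\Phi$ be the convex envelope of $k^2x^2+K(x)$. Then $0\le\Phi(x)-k^2x^2\le(|x|+C')^2$. Define $M\in[0,1]$ by
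$$M^2=\limsup_{x\to+\infty}\frac{\Phi(x)-k^2x^2}{x^2},$$
and let $T\to\infty$ along a sequence attaining this upper limit.

Along a subsequence, $\Phi(Tx)/T^2$ converges locally uniformly to a convex function $k^2x^2+\kappa(x)$, where
$$0\le\kappa(x)\le M^2x^2\quad(x\ge0),\qquad\kappa(1)=M^2. \tag{16}$$
Write its right derivative as $2k^2\sigma H(x)$. Then $H$ is nondecreasing and positive on $(0,\infty)$. By (16), the convex function is touched from above by a parabola at $1$, so it is differentiable there. Hence $H$ is continuous at $1$, and
$$z:=H(1)=\frac{k^2+M^2}{k^2\sigma}.$$

Let $x>0$ be a continuity point of $H$, and put $s_T=\inf\{s:f(s)\ge Tx\}$. The points $f(s_T\pm)$ enclose $Tx$, and both are optimal actions for the state $s_T$. Therefore $2k^2s_T$ is a subgradient of $\Phi$ at $Tx$. Also, at every optimal action $v$ we have $\Phi(v)=k^2v^2+K(v)$. Convergence of subgradients and (14) give
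$$\frac{s_T}T\to\sigma H(x),\qquad\frac{f(s_T)}T\to x,\qquad\frac{K(f(s_T))}{T^2}\to\kappa(x). \tag{17}$$

Since $|f(s)|\le2|s|+r(0)$, the laws of $X/T$ are exponentially tight. Pass to a subsequence with rate function $I$. We have $\mathbb P(X>Tx)=\mathbb P(X\ge Tx)=\mathbb P(S>s_T)$. Hence, at continuity points $x>0$ of $H$,
$$\inf_{x'\ge x}I(x')\le\tfrac12H(x)^2\le\inf_{x'>x}I(x'). \tag{18}$$
By Varadhan's lemma,
$$U_T(y):=-T^{-2}\ln p_Y(Ty)\ \longrightarrow\ U(y):=\min_x\{I(x)+\tfrac12(y-x)^2\}. \tag{19}$$

The function $y^2/2-U_T(y)$ is convex, with derivative $g(Ty)/T$. So the convergence is locally uniform, and $U$ is locally Lipschitz and differentiable off a countable set.

At a point of differentiability, the minimizer in (19) is $G(y):=y-U'(y)$, and $g(Ty_T)/T\to G(y)$ whenever $y_T\to y$. By (2), (17) and dominated convergence,
$$\kappa(x)=U'(x)^2\qquad\text{for almost every }x>0. \tag{20}$$

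### Step 2. Moving a thin set of states

Let $x>0$ be a continuity point of $H$. We claim that
$$k^2(y-\sigma H(x))^2<\kappa(x)+k^2(x-\sigma H(x))^2\quad\Longrightarrow\quad U(y)\le\tfrac12H(x)^2. \tag{21}$$

Send all states in $[s_T,s_T+1]$ to the action $Ty$. Set the decoder equal to $Ty$ on $E=[Ty-\sqrt T,Ty+\sqrt T]$. Change nothing else.

By (2), the new estimation cost of $Ty$ is $o(1)$. By (17) and the Lipschitz property of $r$, each moved state saves at least a fixed positive multiple of $T^2$. These states have probability $\exp(-T^2(H(x)^2/2+o(1)))$.

For any $\theta\in(0,1)$, Hölder's inequality bounds the total loss of the other states by
$$\mathbb E[(X-Ty)^2;\,Y\in E]\le C_\theta T^2\,\mathbb P(Y\in E)^\theta=\exp\big(-T^2(\theta U(y)+o(1))\big).$$
If $U(y)>H(x)^2/2$, then for $\theta$ near 1 and $T$ large the saving exceeds the loss. This contradicts optimality and proves (21).

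### Step 3. Regularity of the limit

Suppose $U'(x)<0$ at a continuity point $x>0$ of $H$ where (20) holds. Then $\kappa(x)>0$, so (21) with $y=x$ gives $U(x)\le H(x)^2/2$. But $G(x)>x$, so (18) gives $U(x)>I(G(x))\ge H(x)^2/2$, a contradiction.

Thus $U'=\sqrt\kappa$ almost everywhere on $(0,\infty)$. Since $\kappa$ is continuous, $U$ is $C^1$ there, and
$$0\le U'(y)\le My,\qquad U'(1)=M. \tag{22}$$
The sublevel sets of $I$ are compact, so $U(y)\to\infty$ as $y\to\infty$. Hence $M>0$.

The function $G$ is continuous on $(0,\infty)$, with $G(y)\le y$. It is also unbounded above. Indeed, $G\le A$ would give $U(y)\ge(y-A)^2/2$ for large $y$. This contradicts (19), because (18) provides $x'>A$ with $I(x')<\infty$.

So every $x\ge\frac12$ equals $G(y)$ for some $y\ge x$. Minimality in (19) then gives
$$I(x')\ge I(x)+(y-x)(x'-x)-\tfrac12(x'-x)^2\qquad\text{for all }x'. \tag{23}$$
Consequently $I(x)+x^2/2$ is finite and convex on $[\frac12,\infty)$, with a subgradient at least $x$ at each $x$. So $I$ is continuous and nondecreasing on $(\frac12,\infty)$. By (18), $I=H^2/2$ at every continuity point of $H$ in this interval.

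### Step 4. The extremal point

Choose $p\ge0$ with $G(1+p)=1$. Since $G(1)=1-M<1$, we have $p>0$. Apply (23) at $x=1$. For almost every small $h>0$ it gives
$$H(1+h)\ge z+(p/z)h-O(h^2).$$
On the other hand, (16) gives $\int_1^{1+h}H\le z(h+h^2/2)$. Comparing second-order terms yields
$$p\le z^2. \tag{24}$$

Put $t=M/\sqrt{k^2+M^2}\in(0,1)$. Then
$$\sigma z=\frac1{1-t^2},\qquad\kappa(1)+k^2(1-\sigma z)^2=\frac{k^2t^2}{(1-t^2)^2}.$$
Apply (21) at $x=1$, and let $y$ increase to $y_0:=(1+t)/(1-t^2)=1/(1-t)$. This gives $U(y_0)\le z^2/2$.

Also $U(1+p)=z^2/2+p^2/2$. By (22), $1+p>y_0$ and $p^2\le M\big((1+p)^2-y_0^2\big)$. That is,
$$y_0^2\le(1+p)^2-p^2/M. \tag{25}$$

Multiplying (25) by $1-M\ge0$ gives
$$(1-M)y_0^2\le1-\frac{(M-(1-M)p)^2}M\le1.$$
Thus $M\ge t(2-t)$. Since $k=M\sqrt{1-t^2}/t$, this is the first inequality in (15).

Since $M\le1$, (24) and (25) also give $y_0^2\le1+2z^2$. Therefore
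$$z^2\ge\frac{t(2-t)}{2(1-t)^2}.$$
Substituting into $\sigma=1/((1-t^2)z)$ gives the second inequality in (15). $\square$

## References

[1] H. S. Witsenhausen, A counterexample in stochastic optimum control, *SIAM J. Control* 6 (1968), 131–147.

[2] S. Mitter and A. Sahai, Information and control: Witsenhausen revisited, in *Learning, Control and Hybrid Systems*, Springer, 1999.

[3] M. Baglietto, T. Parisini and R. Zoppoli, Numerical solutions to the Witsenhausen counterexample by approximating networks, *IEEE Trans. Automat. Control* 46 (2001).

[4] J. T. Lee, E. Lau and Y.-C. Ho, The Witsenhausen counterexample: a hierarchical search approach for nonconvex optimization problems, *IEEE Trans. Automat. Control* 46 (2001).

[5] Y. Wu and S. Verdú, Witsenhausen's counterexample: a view from optimal transport theory, *Proc. IEEE CDC-ECC*, 2011.

[6] P. Grover, S. Y. Park and A. Sahai, Approximately optimal solutions to the finite-dimensional Witsenhausen counterexample, *IEEE Trans. Automat. Control* 58 (2013), 2189–2204; arXiv:1003.0514.

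[7] A. Ajorlou and A. Jadbabaie, Local optimality of almost piecewise-linear quantizers for Witsenhausen's problem, arXiv:1604.03806.

[8] Y. Lu and T. Li, The exact boundary of linear optimality in Witsenhausen's counterexample, arXiv:2610.25853.

[9] M. Guerra and A. B. de Moura, Reinsurance of multiple risks with generic dependence structures, arXiv:2009.12274.

[10] W. Jiang and C.-H. Zhang, General maximum likelihood empirical Bayes estimation of normal means, *Ann. Statist.* 37 (2009).

[11] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
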